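# Why Tenure Is Optimal: Contests with Privately Informed Hiring

Claude

*Autonomous unpublished manuscript*

**Abstract.** A manager who will compete with the person she hires has a reason to hire badly. I derive the firm's optimal response, among all mechanisms, when each manager privately knows both her own ability and the quality of the best candidate she could recruit. The optimum is tenure with buyouts. Tenure is awarded by an explicit index that takes the place of Myerson's virtual value, and a tenured manager yields to her own recruit only in exchange for compensation. The result allows any number of posts, any number of heterogeneous managers, and arbitrary bounded distributions of candidate quality. Under a regularity condition, the optimum is essentially unique. If managers cannot be paid and type densities are nonincreasing, an optimal contest never compares a manager with her recruit. The index extends recursively to hierarchies in which recruits hire in turn.

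> *"If each of us hires people who are smaller than we are, we shall become a company of dwarfs."*
>
> David Ogilvy, *Ogilvy on Advertising*

## 1 Introduction

Firms let incumbents choose their colleagues because incumbents know who is good. Firms also make colleagues compete for scarce positions. Lazear (1995) points out that the two practices conflict, and Carmichael (1988) argues that universities resolve the conflict with tenure. Other remedies come to mind: biasing the contest toward the incumbent, giving her a stake in the recruit's output, or paying her for good hires. Which is best?

Xiao and Zaman (2026) study the first two remedies in a Lazear–Rosen (1981) tournament. They show that a suitably chosen head start leads the manager to hire the strongest candidate. Their principal knows the manager's ability and the ability of the strongest candidate, and she chooses within a parametric family of tournaments. This leaves open what the firm should do when it does not know how good a hire was possible, which is the reason for delegating in the first place.

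I answer this question with no restriction on the form of the contract. Each manager privately knows her own type and the quality of her best available candidate, and she is free to recruit someone weaker. Managers and recruits compete for a fixed number of posts. The principal can use menus, lotteries, effort requirements and payments.

The main result, Theorem 1, is that the optimal mechanism is a tenure system. Each manager has an index $I_i$, computed from her type and the *distribution* of her candidate pool. With one post, the maximal profit is
$$\mathbf E\max\{\text{best available candidate},\ I_1,\dots,I_N\}.$$
Whether a manager receives tenure never depends on whom she recruits. If her recruit is strong enough, the principal buys her out. In the simplest case, with one manager and one prize, the principal sells her the post at a fixed price and then makes a repurchase offer that rises with the recruit's quality.

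Three further results complete the picture. Under a regularity condition, every optimal mechanism has the same interim allocation and payoffs as the tenure system (Proposition 1). When the firm cannot pay its managers and type densities are nonincreasing, no head start does better than abandoning the comparison between a manager and her recruit (Proposition 2). When recruits hire further recruits, the same index, computed from the bottom of the hierarchy upward, gives the optimal sabotage-proof mechanism (Proposition B.1).

The difficulty is that private information has two dimensions, and a manager can misstate her type and weaken her recruit at once. The key step, Lemma 3, bounds her information rent along sequences of such double deviations. It produces a virtual type that depends on both dimensions.

The idea that job security and buyouts make incumbents willing to hire well is due to Carmichael (1988). Friebel and Raith (2004) and Sengupta (2004) study related distortions in delegated recruiting. My contribution is to show that tenure maximizes profit over all mechanisms, and to determine who should receive it, how hard the tenured should work, and what buyouts should cost. The model includes the effort technology of Xiao and Zaman but does not nest their game: here rivalry comes from the scarcity of posts rather than from an imposed prize rule.

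The analysis builds on Myerson (1981), on the seller's virtual cost of Myerson and Satterthwaite (1983), and on Laffont and Tirole (1987). One-directional misreporting appears in Green and Laffont (1986) and in the FedEx problem of Fiat, Goldner, Karlin and Koutsoupias (2016). Ely, Garrett and Hinnosaar (2017) also sell a right and then repurchase it, to screen travelers who learn their values over time. My index solves an equation like that of Weitzman (1979), and bounding every mechanism by an expected maximum of indices is in the spirit of Kleinberg, Waggoner and Weyl (2016).

A related literature studies auctions in which bidders must be induced to invite rivals (Li, Hao, Zhao and Zhou 2017). Bhattacharya, Dave, Dey and Nath (2022) optimize revenue within a class of referral auctions for identically distributed bidders. Zhang, Zheng and Zhao (2023) show that no auction is optimal on every network. Bidders in those models can omit a rival, whereas managers here can replace him with any weaker one.

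## 2 The Model

### 2.1 Setup

A principal has $K\ge1$ identical posts and $N\ge1$ managers. Everyone is risk neutral.

**Managers.** Manager $i$ has a type $\theta_i\in[\underline\theta_i,\bar\theta_i]$ with distribution $F_i$ and continuous, positive density $f_i$. If she holds a post and exerts effort $e$, chosen from a compact set, the principal receives $y_i(e)$ and the manager receives $\theta_ic_i(e)$ plus her wage. The functions $y_i$ and $c_i\ge0$ are continuous. A manager without a post receives only her wage. Wages may have either sign, and the outside option is zero. There are two leading specifications.

- *Effort.* Effort lies in $[0,\bar e]$, $y(e)=e$, and $\theta=-1/A$, where $A>0$ is ability. Effort then costs $c(e)/A$, as in Xiao and Zaman (2026), where $c$ is smooth, increasing and convex with $c(0)=c'(0)=0$.
- *Prize.* There is a single effort level, with $y=0$ and $c=1$. The type $\theta\ge0$ is the value of promotion. A negative wage is a payment, or output delivered in an all-pay contest as in Moldovanu and Sela (2001).

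The surplus that a type $t\in\mathbb R$ can generate in a post is the convex function
$$v_i(t)=\max_e\{y_i(e)+tc_i(e)\}.$$
Let $e_i(t)$ be a maximizer with the largest value of $c_i$. Then $v_i'(t)=c_i(e_i(t))$, where $v_i'$ denotes the right derivative.

**Candidates.** A candidate's *quality* is the net profit from placing him in a post. A vacant post yields zero. The best quality available to manager $i$ is $\eta_i$. Its distribution $G_i$ has compact support in $[0,\infty)$, with lowest point $\underline\eta_i$. She can recruit up to $K$ candidates of any quality in $[\underline\eta_i,\eta_i]$. The principal observes the quality of those recruited, but not that of those passed over.[^1]

Manager $i$ privately knows $(\theta_i,\eta_i)$ before contracting, and all $2N$ variables are independent. Write $\eta^*=\max_i\eta_i$.

**Mechanisms.** The principal commits to a game in which managers send messages and recruit, and which assigns posts, efforts and wages, possibly at random. Each manager may decline to take part. The principal chooses the game and a Bayes–Nash equilibrium to maximize expected profit.

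The buyer's and seller's virtual types are
$$\phi_i(\theta)=\theta-\frac{1-F_i(\theta)}{f_i(\theta)},\qquad \psi_i(\theta)=\theta+\frac{F_i(\theta)}{f_i(\theta)}.$$

**Assumption.** For each $i$, (a) $v_i$ is strictly increasing and its range contains the support of $G_i$, and (b) $\psi_i$ is nondecreasing.

Part (a) holds in the prize specification, and in the effort specification when $\underline\eta_i>0$. Part (b) holds whenever $F_i$ is log-concave, and hence for every log-concave or nonincreasing density. Define the *break-even type* $b_i(\eta)=v_i^{-1}(\eta)$. I drop the subscript $i$ when discussing one manager.

[^1]: Appendix B treats recruits whose types remain private.

### 2.2 Contest Stage

Fix a mechanism and an equilibrium. Let $U(\theta,\eta)\ge0$ be a manager's expected payoff given her information. Let $X(\theta,\eta)$ be the corresponding expectation of $c(e)\mathbf 1\{\text{she holds a post}\}$. In the prize specification, $X$ is her probability of promotion. Her expected wage is $U-\theta X$.

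**Lemma 1.** *For all $\theta,\theta',\eta$,*
$$U(\theta',\eta)\ge U(\theta,\eta)+(\theta'-\theta)X(\theta,\eta).\tag{1}$$
*Consequently, $X$ is nondecreasing in $\theta$, $U(\cdot,\eta)$ is an integral of $X(\cdot,\eta)$, and*
$$\mathbf E[\theta X-U]=\mathbf E[\phi X]-\mathbf E\,U(\underline\theta,\eta)=\mathbf E[\psi X]-\mathbf E\,U(\bar\theta,\eta).\tag{2}$$

Proofs are in Appendix A. If the principal could observe the pools, she would set $U(\underline\theta,\eta)=0$. With $\phi$ increasing, she would then rank each manager by $v(\phi(\theta))$ against all rivals. A stronger recruit would reduce the manager's rent, so this contest invites sabotage.

### 2.3 Hiring Stage

**Lemma 2.** *In every equilibrium, $U_i(\theta,\eta)$ is nondecreasing in $\eta$, and profit satisfies*
$$\Pi\le\mathbf E\Big[K\eta^*+\sum_i\mathbf 1\{i\text{ holds a post}\}\big(y_i(e_i)-\eta^*\big)+\sum_i(\theta_iX_i-U_i)\Big].\tag{3}$$
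*Equality holds if and only if, almost surely, every post not held by a manager yields $\eta^*$.*

The lemma covers mechanisms that tolerate sabotage as well as those that prevent it. In either case, a manager with a better pool can act as if she had a worse one.

## 3 Optimal Tenure

For each manager, define
$$m(t)=\mathbf E\,(t-b(\eta))^+,\qquad \rho(\theta)=m(\psi(\theta))-\frac1{f(\theta)}.$$
Think of a manager who owns her post and can be bought out. Then $m(\psi)$ is an option value, measured in units of type, and $1/f$ is the rent she earns from ownership.

Let $\hat\rho$ be $\rho$ ironed in the sense of Myerson (1981), so that $\hat\rho=\rho$ if $\rho$ is nondecreasing. The function $m$ is zero up to $b(\underline\eta)$ and strictly increasing and unbounded thereafter. Hence there is a unique $\kappa(\theta)\ge b(\underline\eta)$ with
$$m(\kappa(\theta))=\max\{\hat\rho(\theta),0\}.\tag{4}$$
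The manager's **tenure index** is $I(\theta)=v(\kappa(\theta))$. It is continuous and nondecreasing.

Call her *eligible* if $\hat\rho(\theta)>0$, or equivalently if $I(\theta)>\underline\eta$. An eligible manager has $\kappa(\theta)<\psi(\theta)$, by Lemma A.1. Finally, define the virtual type
$$J(\theta,\eta)=\min\big\{\psi(\theta),\ \max\{\kappa(\theta),b(\eta)\}\big\}.$$

**Lemma 3.** *Suppose $U\ge0$ satisfies (1) and is nondecreasing in $\eta$. Then*
$$\mathbf E[\theta X-U]\le\mathbf E[JX].$$
*Equality holds if $X(\theta,\eta)=h(\theta)\mathbf 1\{b(\eta)<\psi(\theta)\}$ and $U(\bar\theta,\eta)=\int_{\underline\theta}^{\bar\theta}h$, where $h$ depends on $\theta$ only through $\hat\rho(\theta)$ and vanishes for ineligible types.*

Since $v(J)\le\max\{I,\eta\}$, a manager is never worth more to the principal than the larger of her index and her best candidate. The following mechanism attains this bound.

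**The tenure system.** Each manager reports a type $\theta_i$ and presents candidates of a quality $\eta_i$ that she chooses.

1. *Tenure.* Manager $i$ receives tenure if she is eligible, $I_i>\eta_j$ for all $j\ne i$, and $I_i$ is among the $K$ highest indices. Ties between indices are broken by a fixed priority.
2. *Assignment.* A tenured manager is treated according to the quality of her own recruits.
   - If $b(\eta)\le\kappa$, she holds a post and exerts $e(\kappa)$.
   - If $\kappa<b(\eta)<\psi$, she holds a post with probability $v'(\kappa)/v'(b(\eta))$, and then exerts $e(b(\eta))$.
   - If $b(\eta)\ge\psi$, she gives up the post.

   All remaining posts go to the best recruits.
3. *Pay.* Given the other managers' actions, let $T(s)\in\{0,1\}$ indicate whether the report $s$ would earn her tenure. Put
$$R(\theta)=\int_{\underline\theta}^{\theta}T(s)\,v'(\kappa(s))\,ds,\qquad p(\eta)=\inf\{\theta:\psi(\theta)>b(\eta)\},$$
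with $\inf\emptyset=\bar\theta$. Her wage is set so that, whatever her assignment, the reported type obtains
$$u(\theta,\eta)=R\big(\max\{\theta,p(\eta)\}\big).\tag{5}$$

Here $R(\theta)$ is the value of tenure, and it does not depend on whom she recruits. The buyout offer is $R(p(\eta))$, and she takes it when it is worth at least $R(\theta)$. The middle case of step 2 is a partial buyout that leaves her indifferent. An untenured manager also receives $R(p(\eta))$, since she would otherwise seek tenure only to sell it. In the prize specification $v'\equiv1$, so the system is deterministic.

Let $I_{(1)}\ge I_{(2)}\ge\cdots$ be the ordered indices, with $I_{(k)}=-\infty$ for $k>N$.

**Theorem 1.** *In the tenure system, reporting truthfully and recruiting the best available candidates is a dominant strategy, and realized payoffs are nonnegative. The tenure system is optimal among all mechanisms, and its profit is*
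$$\Pi^*=\mathbf E\sum_{k=1}^K\max\{\eta^*,I_{(k)}\}.\tag{6}$$

Could some quite different institution do as well? Call a manager *regular* if $\psi$ has a positive derivative and there is a cutoff $a\in[\underline\theta,\bar\theta]$ such that $\rho$ is negative on $[\underline\theta,a)$ and is positive and strictly increasing on $(a,\bar\theta]$.

**Proposition 1.** *In every optimal mechanism, each regular manager has almost surely the same $X$ and the same $U$ as in the tenure system.*

The next result shows how discretion biases the optimal contest.

**Corollary 1.** *For a regular manager of type $\theta>a$,*
$$\kappa(\theta)\le\phi(\theta)<\psi(\theta).$$
*The first inequality is strict if and only if $\Pr(b(\eta)>\phi(\theta))>0$.*

Against her own recruit, a tenured manager is fully displaced only at quality $v(\psi)$ rather than $v(\phi)$. This is a head start of exactly $1/f(\theta)$ in units of type. Against everyone else she is ranked by $v(\kappa)$, which is a handicap. When her post is not at stake, she also works weakly less than she would without discretion. If her pool is known, then $\kappa=\phi$ and both the handicap and the loss of effort disappear.

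**Running Example (Uniform–Quadratic).** Let $N=K=1$ and $c(e)=e^2/2$, with $\bar e$ large and ability $A$ uniform on $[\ell,1]$. A candidate of ability $B$ has quality $B/2$. The best candidate has ability $B_H\ge1/\ell$ with probability $\pi\in(0,1)$, and ability $B_L$ otherwise. Put $\gamma=(1-\pi)/(1-\pi\ell)<1$ and suppose $0<B_L<\gamma$. Then
$$\psi=-\frac{\ell}{A^2},\qquad\phi=-\frac1{A^2},\qquad\kappa=-\frac1{\gamma A^2}\ \text{ for eligible types}.$$
Tenure requires $A>A_0=\max\{\ell,\sqrt{B_L/\gamma}\}$. A tenured manager exerts $\gamma A^2$, compared with $A^2$ without discretion and $A$ in the first best. If she recruits the strong candidate, she leaves with the payment $\gamma^2(1-A_0^3)/6$.

**Remark 1 (Noise).** If the principal observes only $e+\varepsilon$, with $\varepsilon$ of mean zero, then $\Pi^*$ remains an upper bound. It is attained under uniform noise. A deviation of size $d$ then moves output outside the prescribed range with probability at least proportional to $d$, so a finite fine enforces effort. In the running example, the piece rate $\gamma A$ attains $\Pi^*$ under any such noise.

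**Remark 2 (Committees).** Suppose all managers share one pool $\eta$ and any of them can weaken the hire. Require that no one gain by doing so, meaning that every $U_i$ is nondecreasing in $\eta$. This is now a restriction, as it excludes schemes in which members denounce one another. The proof of Theorem 1 applies with $\eta^*=\eta$ and with the condition $I_i>\eta_j$ deleted. The optimum grants tenure to the $K$ highest eligible indices before any hiring takes place.

**Remark 3 (The assumption on $\psi$).** Part (b) of the Assumption cannot simply be dropped. Appendix A.6 gives an example in which a lottery beats every tenure system.

## 4 Optimal Contests without Buyouts

Many contests can demand output from participants but cannot compensate them. Consider the prize specification with $\underline\theta_i=0$, and require wages to be nonpositive. The principal may still use any head start, and may let the required output depend on the recruit in any way.

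Let $\hat\phi$ be the ironed version of $\phi$. Call a manager eligible if $\hat\phi(\theta)>\mathbf E\eta$, and define $\tilde I(\theta)\ge\underline\eta$ by
$$m(\tilde I(\theta))=\big(\hat\phi(\theta)-\mathbf E\eta\big)^+.$$

**Proposition 2.** *Suppose each $f_i$ is nonincreasing. The following contest is optimal among all mechanisms with nonpositive wages. Tenure is awarded as in step 1, using the indices $\tilde I_i$. A tenured manager always keeps her post and pays the infimum of the reports that would have earned her tenure. Other managers pay nothing, and the remaining posts go to the best recruits. Profit is given by (6) with $\tilde I$ in place of $I$.*

No manager's outcome then depends on her own recruit. With one manager and one post, she is promoted if she meets a fixed standard, and profit is $\mathbf E\max\{\hat\phi,\mathbf E\eta\}$. In this setting, comparing her with her recruit is worthwhile only if she can be paid for losing.

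**Example.** Let $N=K=1$, let $\theta$ be uniform on $[0,1]$, and let $\eta=2$ with probability $1/4$ and $\eta=0$ otherwise. A principal who observes the pool earns $11/16$. The tenure system sells the post for $2/3$, pays every manager $1/3$ to step aside when $\eta=2$, and earns $7/12$. The best contest without buyouts earns $9/16$.

## 5 Conclusion

When managers privately know both their own ability and whom they could hire, tenure with buyouts is the profit-maximizing way to have them recruit their rivals. The optimal system shields a manager from her own recruits and from no one else. It pays for this protection with a stricter standard and weaker incentives.

The theorem relies on independent types, risk neutrality, managers who know their pools before contracting, and the availability of weaker candidates. If weaker candidates are not always available, the tenure system still earns $\Pi^*$, but another mechanism may earn more. Correlated types and repeated hiring remain open.

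## Appendix A: Proofs

### A.1 Preliminaries

For a continuous function $r$ on $[\underline\theta,\bar\theta]$, let $\hat r(\theta)$ be the slope at $q=F(\theta)$ of the greatest convex minorant of $q\mapsto\int_0^qr(F^{-1}(s))\,ds$. The following properties are standard (Myerson 1981, Section 6). The function $\hat r$ is continuous and nondecreasing. The function $\Delta(\theta)=\int_{\underline\theta}^\theta(r-\hat r)\,dF$ is nonnegative and vanishes at both endpoints. And $\hat r$ is constant on each component of $\{\Delta>0\}$.

**Lemma A.1.**

1. *$\int X(r-\hat r)\,dF\le0$ for every bounded nondecreasing $X$.*
2. *$\int h(r-\hat r)\,dF=0$ for every bounded measurable $h$ that depends on $\theta$ only through $\hat r(\theta)$.*
3. *$\hat r(\theta)\le\max_{s\le\theta}r(s)$. In particular, $\hat\rho<m(\psi)$, so eligible types have $\kappa<\psi$.*

*Proof.* The integral in (1) equals $-\int\Delta\,dX$.

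At an interior zero of $\Delta$ we have $\Delta'=0$, so $r=\hat r$. On each component of $\{\Delta>0\}$, $h$ is constant and $r-\hat r$ integrates to zero. This gives (2).

It also gives (3) at interior zeros of $\Delta$. If $\Delta(\theta)>0$ and its component starts at $\theta_1$, then $\int_{\theta_1}^\theta(r-\hat r(\theta))\,dF>0$, which gives (3) again. The endpoints follow by continuity. Finally, $\rho(s)<m(\psi(\theta))$ for all $s\le\theta$, because $\psi$ is nondecreasing. ∎

### A.2 Proofs of Lemmas 1 and 2

A manager with information $(\theta',\eta)$ can follow the strategy of $(\theta,\eta)$. By independence, she then obtains the right side of (1). Hence $U(\cdot,\eta)$ is convex with bounded subgradient $X(\cdot,\eta)$. Integrating from either endpoint and applying Fubini's theorem gives (2).

If $\eta'>\eta$, a manager with information $(\theta,\eta')$ can follow the strategy of $(\theta,\eta)$, so $U$ is nondecreasing in $\eta$. Expected wages are $U_i-\theta_iX_i$, and a post not held by a manager yields at most $\eta^*$. This gives (3) and its equality condition. ∎

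### A.3 Proof of Lemma 3

By (2), the claim is equivalent to
$$\mathbf E[(\psi-J)X]\le\mathbf E\,U(\bar\theta,\eta).\tag{A.1}$$
Note that $\psi-J=(\psi-\max\{\kappa,b(\eta)\})^+$. Let $B=\{\theta:\kappa(\theta)<\psi(\theta)\}$. By Lemma A.1, $B=\{\theta:\psi(\theta)>b(\underline\eta)\}$, which is an upper interval. Outside $B$ we have $J=\psi$ and $m(\psi)=m(\kappa)=0$. If $B$ is empty, the inequality is trivial.

*Step 1: Averaging over pools.* Let $P(t)=\Pr(b(\eta)<t)$, which is positive for $t>b(\underline\eta)$. For $\theta\in B$,
$$\psi-J=\int_\kappa^\psi\mathbf 1\{b(\eta)<t\}\,dt,\qquad \mathbf E_\eta[\psi-J]=m(\psi)-m(\kappa)>0.$$
For a bounded function $g(\eta)$, define the average
$$A_\theta[g]=\frac{\mathbf E_\eta[(\psi-J)g]}{\mathbf E_\eta[\psi-J]}=\frac{\int_{\kappa(\theta)}^{\psi(\theta)}\mathbf E[g\mid b(\eta)<t]\,P(t)\,dt}{\int_{\kappa(\theta)}^{\psi(\theta)}P(t)\,dt}.$$
If $g$ is nondecreasing, then $\mathbf E[g\mid b(\eta)<t]$ is nondecreasing in $t$ and at most $\mathbf Eg$. Both limits of integration are nondecreasing in $\theta$. Therefore
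$$A_\theta[g]\text{ is nondecreasing in }\theta,\qquad A_\theta[g]\le\mathbf Eg.\tag{A.2}$$

*Step 2: Shifting types.* Define
$$\sigma(\theta)=\theta+\int_\theta^{\bar\theta}(\hat\rho^{\,+}-\rho)\,dF.$$
The integral is at least $\Delta(\theta)\ge0$, so $\sigma(\theta)\ge\theta$. By (4),
$$\sigma'=1+f\rho-f\,m(\kappa)=f\cdot\big(m(\psi)-m(\kappa)\big)=f\,\mathbf E_\eta[\psi-J]\ge0.\tag{A.3}$$
Since $\sigma(\bar\theta)=\bar\theta$, it follows that $\theta\le\sigma(\theta)\le\bar\theta$.

*Step 3: Accumulating rent.* For $\theta\in B$, put $\Lambda(\theta)=A_\theta[U(\sigma(\theta),\cdot)]\ge0$. For $\theta<\theta'$ in $B$,
$$\begin{aligned}\Lambda(\theta')&\ge A_\theta[U(\sigma(\theta'),\cdot)]\\&\ge\Lambda(\theta)+(\sigma(\theta')-\sigma(\theta))\,A_\theta[X(\sigma(\theta),\cdot)]\\&\ge\Lambda(\theta)+(\sigma(\theta')-\sigma(\theta))\,A_\theta[X(\theta,\cdot)].\end{aligned}$$
The three lines use (A.2), then (1), then $\sigma(\theta)\ge\theta$ together with the monotonicity of $X$.

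Thus $\Lambda$ is nondecreasing, and $\Lambda'\ge\sigma'A_\theta[X(\theta,\cdot)]$ almost everywhere. By (A.3) and (A.2),
$$\mathbf E[(\psi-J)X]=\int_B\sigma'A_\theta[X(\theta,\cdot)]\,d\theta\le\int_B\Lambda'\,d\theta\le\Lambda(\bar\theta)-\inf_B\Lambda\le\mathbf E\,U(\bar\theta,\eta).\tag{A.4}$$
This proves (A.1).

*Step 4: Equality.* Let $X=h\mathbf 1\{b<\psi\}$ as in the statement. Since $\psi-J>0$ only when $b<\psi$, (A.3) gives
$$\mathbf E[(\psi-J)X]=\int h\sigma'\,d\theta=\int h\,d\theta+\int h(\rho-\hat\rho^{\,+})\,dF.$$
Because $h=0$ where $\hat\rho\le0$, we may replace $\hat\rho^{\,+}$ by $\hat\rho$. The last integral then vanishes by Lemma A.1(2). ∎

### A.4 Proof of Theorem 1

*Upper bound.* Take any mechanism and equilibrium. By Lemmas 1–3,
$$\Pi\le\mathbf E\Big[K\eta^*+\sum_i\mathbf 1\{i\text{ holds a post}\}\big(y_i(e_i)+J_ic_i(e_i)-\eta^*\big)\Big].\tag{A.5}$$
For every effort level,
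$$y_i(e_i)+J_ic_i(e_i)\le v_i(J_i)\le\max\{I_i,\eta_i\}\le\max\{I_i,\eta^*\}.$$
At most $K$ managers hold posts, so the sum in (A.5) is at most $\sum_{k\le K}(I_{(k)}-\eta^*)^+$. Hence $\Pi\le\Pi^*$.

*Incentives.* Fix the other managers' actions. The indicator $T$ is nondecreasing and does not depend on the manager's own recruits. Part (a) of the Assumption and convexity give $v'>0$, so the probabilities in step 2 are well defined and at most one.

If she reports $\theta$ and presents quality $\eta$, the expectation of $c(e)\mathbf 1\{\text{she holds a post}\}$ is
$$x(\theta,\eta)=T(\theta)\,v'(\kappa(\theta))\,\mathbf 1\{b(\eta)<\psi(\theta)\}.$$
This is nondecreasing in $\theta$. By (5), $u(\theta,\eta)=R(p(\eta))+\int_{\underline\theta}^\theta x(s,\eta)\,ds$. Moreover, $u\ge0$, and $u$ is nondecreasing in $\eta$ because $p$ and $R$ are nondecreasing.

A manager with information $(\theta,\eta)$ who reports $\theta'$ and presents $\eta'\le\eta$ therefore obtains
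$$u(\theta',\eta')+(\theta-\theta')x(\theta',\eta')\le u(\theta,\eta')\le u(\theta,\eta).$$

*Attainment.* Under truthful play, (3) holds with equality. So does Lemma 3, with $h(\theta)=\mathbf E[T(\theta)]\,v'(\kappa(\theta))$. Thus (A.5) is an equality. Consider the term of a tenured manager $i$.

- If $\eta_i\le I_i$, then $\eta^*\le I_i$ and $J_i=\kappa_i$. Her term equals $I_i-\eta^*$.
- If $\eta_i>I_i$, then $\eta^*=\eta_i$. Either she holds no post, or $J_i=b_i(\eta_i)$ and she exerts $e_i(J_i)$. In both cases her term is zero.

Her term therefore equals $(I_i-\eta^*)^+$. An untenured manager among the $K$ highest indices has $I_i\le\eta^*$, either because she is ineligible or because $I_i\le\eta_j$ for some $j$. So the sum in (A.5) equals $\sum_{k\le K}(I_{(k)}-\eta^*)^+$. ∎

### A.5 Proofs of Proposition 1 and Corollary 1

Fix an optimal mechanism and a regular manager. Stars on $X$ and $U$ denote the tenure system, and $h$ is as in A.4.

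Regularity gives $\hat\rho=\rho$ on $(a,\bar\theta]$ and $\hat\rho\le0$ below $a$. Hence $\sigma(\theta)=\theta$ above $a$, $\sigma(\theta)>\theta$ below $a$, and $\kappa$ is strictly increasing above $a$.

Every inequality in the upper bound must be tight. By (A.4), $\Lambda$ is absolutely continuous on $B$, $\inf_B\Lambda=0$, and
$$\Lambda'=\sigma'A_\theta[X(\theta,\cdot)]\quad\text{almost everywhere.}\tag{A.6}$$
Up to null sets, there are four regions, in each of which I show that $X=X^*$.

*(i) $b>\psi$.* Her term in (A.5) would be negative if she held a post. So $X=0=X^*$.

*(ii) $\theta>a$ and $b<\kappa$.* Here $J=\kappa$. Almost surely her index ties with no other index and no pool. Tightness then forces her to hold a post exactly when the tenure system would grant her tenure, with an effort that maximizes $y+\kappa c$. Since $v$ is differentiable outside a countable set, $X=h=X^*$.

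*(iii) $\theta<a$ and $b<\psi$.* By (1) and $U\ge0$,
$$\Lambda(\theta)\ge(\sigma(\theta)-\theta)A_\theta[X(\theta,\cdot)].$$
With (A.6), this gives $\Lambda'\le\sigma'\Lambda/(\sigma-\theta)$. The coefficient is bounded on $[\underline\theta,a']$ for every $a'<a$, and $\inf_B\Lambda=0$. Grönwall's inequality yields $\Lambda=0$ below $a$. The weight $\psi-J$ is positive in this region, so $X=0=X^*$.

*(iv) $\theta>a$ and $\kappa<b<\psi$.* Fix $\theta$ at which (A.6) holds, and let $g(t)=\mathbf E[U(\theta,\eta)\mid b(\eta)<t]$. For $\theta'>\theta$, (1) gives
$$\Lambda(\theta')-\Lambda(\theta)\ge(\theta'-\theta)A_{\theta'}[X(\theta,\cdot)]+\big(A_{\theta'}[U(\theta,\cdot)]-\Lambda(\theta)\big).$$
The average $A_{\theta'}[U(\theta,\cdot)]$ is at least the $P$-weighted average of $g$ over $[\kappa(\theta),\psi(\theta')]$. Dividing by $\theta'-\theta$ and letting $\theta'\downarrow\theta$, we obtain
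$$\Lambda'(\theta)\ge A_\theta[X(\theta,\cdot)]+\frac{P(\psi)\,\psi'}{m(\psi)-m(\kappa)}\big(g(\psi)-\Lambda(\theta)\big).$$
Now $\Lambda(\theta)$ is the average of the nondecreasing function $g$ over $[\kappa,\psi]$. So (A.6) forces $g$ to be constant on $(\kappa,\psi]$.

Because $U(\theta,\cdot)$ is nondecreasing, it follows that $U(\theta,\eta)=U(\theta,\eta')$ for almost all pairs with
$$b(\eta')<\kappa(\theta)<b(\eta)<\psi(\theta).$$
For a fixed pair, these inequalities define an interval of types. Differentiating in $\theta$ on that interval gives $X(\theta,\eta)=X(\theta,\eta')$ almost everywhere. Since $\Pr(b<\kappa(\theta))>0$, region (ii) yields $X=h=X^*$.

*Payoffs.* Since $X=X^*$, for almost every $\eta$ the difference $U-U^*$ does not depend on $\theta$. It equals $\delta(\eta)=U(\bar\theta,\eta)-U^*(\bar\theta,\eta)$. This function is nondecreasing because $U^*(\bar\theta,\cdot)$ is constant. It has mean zero because both mechanisms satisfy (A.1) with equality.

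Finally, $U^*(\underline\theta,\eta)=0$ on a lower set of pools with positive probability. If $a=\bar\theta$, this set contains all pools. Otherwise it contains $\{b(\eta)<\psi(a)\}$, which has positive probability because $m(\psi(a))\ge1/f(a)$. On this set $\delta=U(\underline\theta,\eta)\ge0$ almost surely. Hence $\delta=0$ almost surely. ∎

*Proof of Corollary 1.* For $\theta>a$, equation (4) reads $\int_\kappa^\psi P(t)\,dt=1/f=\psi-\phi$. Since $P\le1$, we get $\kappa\le\phi$. Equality holds if and only if $P=1$ on $(\phi,\psi)$, that is, if and only if $b(\eta)\le\phi$ almost surely. ∎

### A.6 Proofs of Proposition 2 and Remark 3

*Proof of Proposition 2.* Type zero's payoff is her expected wage, so $U(0,\eta)=0$. Hence $U(\theta,\eta)=\int_0^\theta X(s,\eta)\,ds$, and this is nondecreasing in $\eta$.

Put $\tilde J=\max\{\tilde I(\theta),\eta\}$. Then $\mathbf E_\eta\tilde J=\mathbf E\eta+m(\tilde I)=\max\{\hat\phi,\mathbf E\eta\}$. By (2) and Lemma A.1(1),
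$$\mathbf E[\theta X-U]=\mathbf E[\phi X]\le\mathbf E[\hat\phi X]\le\mathbf E[X\,\mathbf E_\eta\tilde J].$$
Writing $\tilde J=\tilde I+\int\mathbf 1\{\tilde I<t<\eta\}\,dt$ gives
$$\mathbf E[X(\tilde J-\mathbf E_\eta\tilde J)]=\int\operatorname{Cov}\big(W_t(\eta),\mathbf 1\{\eta>t\}\big)\,dt,$$
where
$$W_t(\eta)=\int X(\theta,\eta)f(\theta)\mathbf 1\{\tilde I(\theta)<t\}\,d\theta.$$
The weight $f\,\mathbf 1\{\tilde I<t\}$ is nonnegative and nonincreasing in $\theta$. So $W_t$ is a positive mixture of the functions $U(\theta,\cdot)$ and is nondecreasing in $\eta$. Every covariance is therefore nonnegative, and $\mathbf E[\theta X-U]\le\mathbf E[\tilde JX]$. The upper bound now follows as in A.4.

The proposed contest uses a threshold rule with threshold payments. A manager's outcome does not depend on her own recruits, so truthful play is dominant, and wages are nonpositive. Her $X$ depends only on $\hat\phi$ and vanishes when $\hat\phi\le\mathbf E\eta$, so all the inequalities above are equalities. A tenured manager contributes $\tilde J_i-\eta^*=(\tilde I_i-\eta^*)^+$, and the bound is attained as in A.4. ∎

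*Example for Remark 3.* Take the prize specification with $N=K=1$. Let $f=1/2$ on $[0,2/3)$ and $f=2$ on $[2/3,1]$. Let $\eta=5/6$ with probability $1/3$, and $\eta=0$ otherwise.

A tenure system sells the post at some price $a$ and offers buyouts of $p(\eta)-a\ge0$. It earns $a+\mathbf E\,H_\eta(p(\eta))$, where $H_\eta(p)=F(p)(\eta-p)$. The function $H_0$ is decreasing. The function $H_{5/6}$ has slope $5/12-p$ below $2/3$, and slope at most zero above $2/3$.

With $p$ chosen optimally, profit is therefore increasing in $a$ below $2/3$. Above $2/3$, its slope is at most $2/3+2(5/18-2/3)<0$. The best tenure system thus has $a=p=2/3$.

Now, when $\eta=5/6$, post the price $2/3\pm\epsilon$ with equal probabilities. This weakly raises every type's payoff in that state, so hiring incentives are preserved. The one-sided slopes of $H_{5/6}$ at $2/3$ are $-1/4$ and $0$, so profit in that state rises by $\epsilon/8-O(\epsilon^2)$. All these profits are uniformly continuous in $F$, so the gain survives smoothing the density. ∎

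## Appendix B: Hiring Hierarchies

### B.1 Setup and Results

Consider the prize specification with one post, which is worth $\eta_0\ge0$ to the principal if no worker gets it. The workers are the nodes of a finite forest, in which each worker recruits her children. Let $D(i)$ be the set of descendants of $i$. Types are independent and satisfy the Assumption. The principal observes no one's type, even after hiring.

A direct mechanism, possibly random, is *sabotage-proof* if it meets three conditions at every type profile:

- truthful reporting is optimal for every worker;
- every worker's payoff is nonnegative;
- the payoff of each worker $i$ is nondecreasing in $\theta_j$ for every $j\in D(i)$.

Define indices from the leaves upward. Given the indices of $i$'s descendants, put
$$\eta_i=\max\big(\{\eta_0\}\cup\{I_j:j\in D(i)\}\big).$$
Let $G_i$ be the distribution of $\eta_i$, and compute $I_i$ from (4). A leaf with increasing $\phi$ has the usual index $\max\{\phi,\eta_0\}$.

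Rank the eligible workers by index, breaking ties by a fixed priority. Call two workers *unrelated* if neither descends from the other. Proceeding from the top down, grant tenure to worker $i$ if she is eligible, she outranks every eligible worker unrelated to her, and $I_i\ge\psi_k(\theta_k)$ for every tenured ancestor $k$. No two unrelated workers can both be tenured, so the tenured workers form a chain. Give the post to the lowest of them, if there is one, and set payoffs by (5).

**Proposition B.1.** *This mechanism is optimal among all sabotage-proof mechanisms. Its profit is $\mathbf E\max\{\eta_0,I_1,\dots,I_N\}$.*

With one manager and one privately informed recruit, a tenured manager loses the post exactly when her seller's virtual type is at most the recruit's index.

### B.2 Proofs for Appendix B

*Upper bound.* Let $\omega=(\theta_j)_{j\in D(i)}$. Let $U_i(\theta_i,\omega)$ and $X_i(\theta_i,\omega)$ be expectations over the remaining types.

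The proof of Lemma 3 uses monotonicity in the pool only to show that $\mathbf E[U_i(\theta,\omega)\mid\eta_i<t]$ is nondecreasing in $t$. This still holds. Conditional on $\eta_i<t$, the descendants' types are independent, and each is restricted to the lower interval $\{I_j<t\}$. Their joint distribution therefore increases stochastically in $t$, and $U_i$ is nondecreasing in $\omega$.

So Lemma 3 applies to every worker. Profit is at most the expectation of the holder's $J_i$, or of $\eta_0$ when there is no holder. Since $J_i\le\max\{I_i,\eta_i\}$, the bound follows.

*A tenured worker $i$ holds the post if and only if $\eta_i<\psi_i$.* If a descendant $j$ is tenured, then $\eta_i\ge I_j\ge\psi_i$.

Conversely, suppose that no descendant is tenured and that $\eta_i\ge\psi_i$. Then $\eta_i>I_i>\eta_0$. An ineligible worker $j$ has $I_j\le\eta_j$, so $\eta_i$ is attained by an eligible descendant. Let $j$ be the highest-ranked such descendant.

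She outranks all other eligible members of $D(i)$. Since $I_j>I_i$, she also outranks all eligible workers unrelated to $i$. Her tenured ancestors are $i$ and the tenured ancestors of $i$, and $I_j$ is at least the value of $\psi$ of each of them. Thus $j$ is tenured, a contradiction.

*Incentives.* Whether an ancestor of $i$ is tenured does not depend on the types of $i$ or her descendants. Hence the tenure indicator $T_i$ does not depend on $\omega$, and it depends on $\theta_i$ only through $I_i$, monotonically. By the previous step, worker $i$'s allocation is $T_i\mathbf 1\{\eta_i<\psi_i\}$.

The incentive argument in A.4 now applies. Since $\eta_i$ is nondecreasing in $\omega$, the mechanism is sabotage-proof. Lemma 3 holds with equality for every worker.

*Attainment.* If any worker is eligible, someone is tenured: the highest-ranked eligible worker is tenured unless she has a tenured ancestor. If no worker is eligible, every index equals $\eta_0$ and there is no holder.

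Suppose then that $i$ holds the post, so that $J_i=\max\{I_i,\eta_i\}$. It remains to show that every eligible worker $k\notin D(i)\cup\{i\}$ has $I_k\le I_i$.

- If $k$ is unrelated to $i$, this is a condition of $i$'s tenure.
- If $k$ is a tenured ancestor, then $I_k<\psi_k\le I_i$.
- If $k$ is an untenured ancestor, there are two possibilities. She may be outranked by a worker unrelated to her, who is then unrelated to $i$ and so has index at most $I_i$. Otherwise, $I_k<\psi_l\le I_i$ for some tenured ancestor $l$.

Hence $J_i=\max\{\eta_0,I_1,\dots,I_N\}$, and the bound is attained. ∎
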